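\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,euscript,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\XX}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\XS}{\mathsf X}
\newcommand{\YS}{\mathsf Y}
\newcommand{\KS}{\mathsf K}
\newcommand{\BE}{\EuScript B}
\newcommand{\FF}{\EuScript F}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\RXX}{\overline{\mathbb R}}
\newcommand{\pinf}{{+}\infty}
\newcommand{\minf}{{-}\infty}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mae}{\text{\rm$\mu$-a.e.}}
\newcommand{\Cdot}{{\mkern 2mu\cdot\mkern 2mu}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\epi}{epi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
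\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0pt,topsep=2pt}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\setlist[enumerate,2]{label={\rm(\alph*)},ref={\theenumi\rm(\alph*)}}

\begin{document}

\title{\sffamily A Short Proof of the Interchange Principle\\
for Integral Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the principle of B\`ui and Combettes for
interchanging infimization and integration over spaces of mappings
with values in a Souslin space. A minimizing sequence is produced
by one recursion, which keeps at each point the better of two
candidates, and the monotone convergence theorem concludes. No
essential infimum, measurable selection, or approximation of the
integrand is involved. The only auxiliary result is the classical
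tightness of finite measures on Souslin spaces, which is proved in
full and shown to be necessary.
\end{abstract}

\noindent\textbf{MSC classification.} 46G12, 49J52, 28C15

\section{Introduction}
\label{sec:1}

Our subject is the interchange principle of B\`ui and Combettes
\cite{Bui24}, which is set in the following framework.

\begin{assumption}
\label{a:1}
\
\begin{enumerate}[label={\rm[\Alph*]}]
\item\label{a:A}
$\XS$ is a real vector space that carries a Souslin topology, and
$\BE_\XS$ is its Borel $\sigma$-algebra.
\item\label{a:B}
Addition is measurable from
$(\XS\times\XS,\BE_\XS\otimes\BE_\XS)$ to $(\XS,\BE_\XS)$.
\item\label{a:C}
Multiplication by each fixed real number is a Borel mapping of
$\XS$ into itself.
\item\label{a:D}
$(\Omega,\FF,\mu)$ is a measure space, with $\mu$ nonzero and
$\sigma$-finite.
\item\label{a:E}
$\XX$ is a subspace of the vector space $\LL(\Omega;\XS)$ of all
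measurable mappings $(\Omega,\FF)\to(\XS,\BE_\XS)$.
\item\label{a:F}
$\varphi\colon\Omega\times\XS\to\RXX$ is
$\FF\otimes\BE_\XS$-measurable, and each function
$\varphi_\omega=\varphi(\omega,\Cdot)$ has a nonempty epigraph.
\item\label{a:G}
$\overline{x}\in\XX$ satisfies
$\int_\Omega\max\{\varphi(\Cdot,\overline{x}(\Cdot)),0\}d\mu<\pinf$.
\end{enumerate}
\end{assumption}

The question is whether an integral function can be minimized over
$\XX$ by minimizing its integrand at each point. Classical answers
are found in \cite{Hiai77,Roc76,Rock98} and, for Souslin spaces, in
\cite{Perk18,Vala75}. The next theorem, from which \cite{Bui24}
recovers these rules and derives a convex calculus for integral
functions, requires neither that $\mu$ be complete nor that $\XS$
be a topological vector space.

\begin{theorem}[{interchange principle \cite[Theorem~1.2]{Bui24}}]
\label{t:1}
Under Assumption~\ref{a:1}, set
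$\phi=\inf_{\mathsf{x}\in\XS}\varphi(\Cdot,\mathsf{x})$ and
suppose the following:
\begin{enumerate}
\item\label{t:1i}
$\phi$ is $\FF$-measurable.
\item\label{t:1ii}
There are mappings $(x_n)_{n\in\NN}$ in $\LL(\Omega;\XS)$ and sets
$(\Omega_k)_{k\in\NN}$ of finite measure in $\FF$, increasing to
$\Omega$, with these properties:
\begin{enumerate}
\item\label{t:1a}
$\phi=\inf_{n\in\NN}
\varphi(\Cdot,\overline{x}(\Cdot)+x_n(\Cdot))$ $\mae$
\item\label{t:1b}
For all $n$ and $k$ in $\NN$, $1_Ax_n\in\XX$ whenever $A\in\FF$,
$A\subset\Omega_k$, and $\overline{x_n(A)}$ is compact.
\end{enumerate}
\end{enumerate}
Then
\begin{equation}
\label{e:1}
\inf_{x\in\XX}\int_\Omega\varphi\big(\omega,x(\omega)\big)
\mu(d\omega)=\int_\Omega\phi\,d\mu.
\end{equation}
\end{theorem}

The only proof of Theorem~\ref{t:1} known to us is that of
\cite[Section~3]{Bui24}. It rests on four lemmas and proceeds
through the essential infimum of a class of integrable majorants of
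a shifted integrand. Our contribution is a proof that operates on
the mappings themselves. We cut the $(x_n)_{n\in\NN}$ into
countably many pieces that lie in $\XX$. Starting from
$\overline{x}$, we then try the pieces in turn and adopt each one
exactly where it lowers $\varphi$. The resulting values decrease to
$\phi$, and they never exceed $\varphi(\Cdot,\overline{x}(\Cdot))$.
Thus Assumption~\ref{a:1}\ref{a:G} supplies the only integrability
that is needed.

Section~\ref{sec:2} fixes the notation. Theorem~\ref{t:1} is proved
in Section~\ref{sec:3}, where the argument is also compared with
earlier ones. In Section~\ref{sec:4}, we deduce the rule for
compliant spaces and normal integrands, and we show that the one
lemma we use cannot be dispensed with.

\section{Notation and background}
\label{sec:2}

\subsection{Measure theory}

We write $\RXX=[\minf,\pinf]$, $1_A$ for the characteristic function
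of a set $A$, and $\complement A$ for its complement. For a
measurable $\varrho\colon\Omega\to\RXX$, put
$\varrho^\pm=\max\{\pm\varrho,0\}$. As in \cite{Bui24},
$\int_\Omega\varrho\,d\mu$ stands for
$\int_\Omega\varrho^+d\mu-\int_\Omega\varrho^-d\mu$ if the first
term is finite, and for $\pinf$ otherwise. This integral preserves
order. For measurable functions, the monotone convergence theorem
reads
\begin{equation}
\label{e:mct}
\Big[\;\varrho_j\downarrow\varrho\;\;\mae\quad\text{and}\quad
\int_\Omega\varrho_0^+d\mu<\pinf\;\Big]
\quad\Rightarrow\quad
\int_\Omega\varrho_j\,d\mu\downarrow\int_\Omega\varrho\,d\mu.
\end{equation}
The value $\minf$ is allowed here, since the positive parts are
dominated by $\varrho_0^+$ and the negative parts increase.

The outer measure $\nu^*(\mathsf{S})$ of an arbitrary set
$\mathsf{S}$ relative to a finite measure $\nu$ is the least measure
of a measurable superset of $\mathsf{S}$. We have
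\begin{equation}
\label{e:out}
\mathsf{S}_m\uparrow\mathsf{S}\quad\Rightarrow\quad
\nu^*(\mathsf{S}_m)\uparrow\nu^*(\mathsf{S}).
\end{equation}
Indeed, take measurable sets $\mathsf{B}_m\supset\mathsf{S}_m$ with
$\nu(\mathsf{B}_m)=\nu^*(\mathsf{S}_m)$. The sets
$\bigcap_{i\geq m}\mathsf{B}_i$ have the same two properties, and
they increase to a superset of $\mathsf{S}$.

\subsection{Topological spaces}

A Hausdorff space $\XS$ is a Souslin space if it is the image of a
complete separable metric space under a continuous mapping. A finite
Borel measure on a Hausdorff space is \emph{tight} if some countable
union of compact sets has a null complement. The epigraph of
$\mathsf{f}\colon\XS\to\RXX$ is
$\epi\mathsf{f}=\{(\mathsf{x},\xi)\in\XS\times\RR\mid
\mathsf{f}(\mathsf{x})\leq\xi\}$.

\section{Proof of the interchange principle}
\label{sec:3}

We need one classical fact \cite[Theorem~7.4.3]{Boga07}; see also
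\cite{Schw73}. To leave nothing out, we prove it by the standard
capacitability argument, which goes back to Choquet \cite{Choq54}.

\begin{lemma}
\label{l:1}
Every finite Borel measure $\nu$ on a Souslin space $\XS$ is tight.
\end{lemma}
\begin{proof}
Given a real number $\alpha<\nu(\XS)$, it is enough to find a
compact set $\KS$ with $\nu(\KS)\geq\alpha$. Write
$\XS=\mathsf{p}(\YS_0)$, where $\YS_0$ is a complete separable
metric space and $\mathsf{p}$ is continuous. For every $j\in\NN$,
countably many closed balls of radius $2^{-j}$ cover $\YS_0$. Hence,
if $\nu^*(\mathsf{p}(\YS_j))>\alpha$, then \eqref{e:out} lets us
intersect $\YS_j$ with a finite union of these balls to get a set
$\YS_{j+1}$ with $\nu^*(\mathsf{p}(\YS_{j+1}))>\alpha$. With the
decreasing closed sets $(\YS_j)_{j\in\NN}$ thus constructed, put
\begin{equation}
\mathsf{L}=\bigcap_{j\in\NN}\YS_j\quad\text{and}\quad
\KS=\bigcap_{j\in\NN}\overline{\mathsf{p}(\YS_j)}.
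\end{equation}
Then $\KS$ is closed and $\nu(\KS)\geq\alpha$, while $\mathsf{L}$ is
closed and totally bounded, hence compact. It remains to check that
$\KS\subset\mathsf{p}(\mathsf{L})$. Otherwise, since $\XS$ is
Hausdorff, there are disjoint open sets $\mathsf{V}$ and
$\mathsf{W}$ such that $\mathsf{V}$ meets $\KS$ and
$\mathsf{p}(\mathsf{L})\subset\mathsf{W}$. For every $j$, pick
$\mathsf{y}_j\in\YS_j$ with $\mathsf{p}(\mathsf{y}_j)\in\mathsf{V}$.
Each $\YS_i$ contains all but finitely many of these points, so the
sequence $(\mathsf{y}_j)_{j\in\NN}$ is totally bounded and has a
cluster point in $\mathsf{L}$. By continuity,
$\mathsf{p}(\mathsf{y}_j)\in\mathsf{W}$ for some $j$, which is
impossible.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{t:1}]
For $x\in\LL(\Omega;\XS)$, let $\Phi(x)$ be the measurable function
$\varphi(\Cdot,\overline{x}(\Cdot)+x(\Cdot))$. Lemma~\ref{l:1},
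applied to the measures
$\mathsf{B}\mapsto\mu(\Omega_k\cap x_n^{-1}(\mathsf{B}))$, gives
compact sets $\KS_{n,k,l}$ such that, for each $n$, the sets
$C_{n,k,l}=\Omega_k\cap x_n^{-1}(\KS_{n,k,l})$, $(k,l)\in\NN^2$,
cover $\Omega$ up to a null set. List all the mappings
$1_{C_{n,k,l}}x_n$ in a single sequence $(u_j)_{j\in\NN}$. Then
\begin{equation}
\label{e:u}
(\forall j\in\NN)(\forall A\in\FF)\;\;1_Au_j\in\XX,
\qquad\text{and}\qquad
\inf_{j\in\NN}\Phi(u_j)=\phi\;\;\mae
\end{equation}
The first property follows from \ref{t:1b}, as
$\overline{x_n(A\cap C_{n,k,l})}$ is a closed subset of
$\KS_{n,k,l}$. The second follows from \ref{t:1a}, as
$\Phi(u_j)\geq\phi$ and, for almost every $\omega$, each
$x_n(\omega)$ occurs among the points $u_j(\omega)$.

Now set $y_0=0$ and iterate
\begin{equation}
\label{e:y}
y_{j+1}=1_{B_j}u_j+1_{\complement B_j}y_j,
\quad\text{where}\quad
B_j=\big[\Phi(u_j)<\Phi(y_j)\big]\in\FF.
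\end{equation}
By induction, $y_j$ is a finite sum of mappings $1_Au_i$ with
$A\in\FF$, and so $\overline{x}+y_j\in\XX$ by \eqref{e:u}. Moreover,
$\Phi(y_{j+1})=\min\{\Phi(y_j),\Phi(u_j)\}\geq\phi$, and so
$\Phi(y_j)\downarrow\phi$ $\mae$ by \eqref{e:u}. Since
$\Phi(y_0)^+$ is integrable by Assumption~\ref{a:1}\ref{a:G},
\eqref{e:mct} yields
\begin{equation}
\int_\Omega\phi\,d\mu
\leq\inf_{x\in\XX}\int_\Omega\varphi\big(\Cdot,x(\Cdot)\big)d\mu
\leq\lim_{j\to\pinf}\int_\Omega\Phi(y_j)\,d\mu
=\int_\Omega\phi\,d\mu,
\end{equation}
which is \eqref{e:1}.
\end{proof}

\begin{remark}
\label{r:1}
The tools above are classical. What we claim is that they suffice,
and we now indicate where they come from and what has been removed.
\begin{enumerate}
\item
The closest work is \cite[Section~3]{Bui24}, which already contains
the pieces $1_Ax_n$, the pasting of finitely many of them, and a
final monotone passage to the limit. That proof also sets aside the
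case of an infimum equal to $\minf$, subtracts
$\Phi(0)^+$ from the integrand, and truncates it from above and
below by multiples of a strictly positive integrable function. It
then identifies the essential infimum of the integrable majorants,
extracts a sequence attaining it, and returns from these majorants
to mappings through a partition lemma. All these steps are absent
here. The family $(u_j)_{j\in\NN}$ is countable from the outset, and
\eqref{e:y} only compares values of $\varphi$, so it does not matter
whether they are finite or integrable.
\item
The use of tightness to bring a Souslin-valued mapping into $\XX$
comes from \cite[Lemma~5]{Vala75}, of which
\cite[Lemma~3.3]{Bui24} is an adaptation.
\item
A short proof for complete measures and decomposable spaces is given
in \cite[Section~2]{Perk18}, after the model of
\cite[Theorem~14.60]{Rock98}. It builds a strict majorant of $\phi$
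with nearly the same integral, selects a mapping whose values under
$\varphi$ lie below that majorant, and approximates this mapping in
$\XX$ by tightness and Fatou's lemma. The projection and measurable
selection theorems are invoked along the way. The recursion
\eqref{e:y} takes the place of the majorant, the selection, and the
subsequent approximation.
\item
Pasting two mappings to realize the minimum of their values is a
familiar device for decomposable sets; see, e.g., \cite{Hiai77}.
That downward directedness and monotone convergence lead to
interchange rules is the theme of \cite{Chan22,Gine09}, where the
right-hand side involves an essential or lattice infimum. No result
of these papers is used.
\end{enumerate}
\end{remark}

\section{Compliance, normality, and tightness}
\label{sec:4}

In applications, Theorem~\ref{t:1} is used through separate
conditions on $\XX$ and $\varphi$.

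\begin{definition}[{\cite[Section~4]{Bui24}}]
In the setting of Assumption~\ref{a:1}:
\begin{enumerate}
\item
$\XX$ is \emph{compliant} if it contains $1_Az$ whenever
$z\in\LL(\Omega;\XS)$, $A\in\FF$ has finite measure, and
$\overline{z(A)}$ is compact.
\item
$\varphi$ is \emph{normal} if there are measurable mappings
$z_n\colon\Omega\to\XS$ and $\varrho_n\colon\Omega\to\RR$,
$n\in\NN$, such that $\{(z_n(\omega),\varrho_n(\omega))\}_{n\in\NN}$
is a dense subset of $\epi\varphi_\omega$ for each
$\omega\in\Omega$.
\end{enumerate}
\end{definition}

For completeness, we include the reduction, due to \cite{Bui24}, of
the corresponding rule to Theorem~\ref{t:1}.

\begin{theorem}[{\cite[Theorem~5.1]{Bui24}}]
Under Assumption~\ref{a:1}, \eqref{e:1} holds whenever $\XX$ is
compliant and $\varphi$ is normal.
\end{theorem}
\begin{proof}
The infimum of the continuous function $(\mathsf{x},\xi)\mapsto\xi$
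over $\epi\varphi_\omega$ is $\phi(\omega)$, and it is unchanged on
a dense subset. Therefore
\begin{equation}
\phi=\inf_{n\in\NN}\varrho_n
\geq\inf_{n\in\NN}\varphi\big(\Cdot,z_n(\Cdot)\big)\geq\phi.
\end{equation}
This gives \ref{t:1i} and \ref{t:1a} in Theorem~\ref{t:1}, with
$x_n=z_n-\overline{x}$. Compliance and $\sigma$-finiteness give
\ref{t:1b}.
\end{proof}

Our last result shows that Lemma~\ref{l:1} is exactly what the
principle requires of the topology. In particular, every proof of
Theorem~\ref{t:1} must establish or invoke the tightness of finite
Borel measures on $\XS$.

\begin{proposition}
Let $\XS$ be a real vector space with a Hausdorff topology that
satisfies Assumption~\ref{a:1}\ref{a:B}--\ref{a:C}. Then the
following are equivalent:
\begin{enumerate}
\item\label{p:i}
Every finite Borel measure on $\XS$ is tight.
\item\label{p:ii}
\eqref{e:1} holds for all data that satisfy
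Assumption~\ref{a:1}\ref{a:D}--\ref{a:G} and conditions
\ref{t:1i}--\ref{t:1ii} of Theorem~\ref{t:1}.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{p:i}$\Rightarrow$\ref{p:ii}:
The proof of Theorem~\ref{t:1} uses the Souslin property only
through Lemma~\ref{l:1} and the fact that $\XS$ is Hausdorff.

\ref{p:ii}$\Rightarrow$\ref{p:i}:
Let $\nu$ be a nonzero finite Borel measure on $\XS$. Take
$(\Omega,\FF,\mu)=(\XS,\BE_\XS,\nu)$, let $\XX$ consist of the
measurable mappings that vanish outside some compact set, and let
$\varphi(\omega,\mathsf{x})$ be $0$ if $\mathsf{x}=\omega$ and $1$
otherwise. This integrand is measurable because
$(\omega,\mathsf{x})\mapsto\mathsf{x}-\omega$ is. All the hypotheses
are met with $\overline{x}=0$, $x_n=\Id$, and $\Omega_k=\XS$, and we
have $\phi=0$. Hence, for each $l\in\NN$, \eqref{e:1} provides
$v_l\in\XX$ such that $\nu([v_l\neq\Id])\leq 2^{-l}$. Let $\KS_l$ be
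a compact set that contains $\mathsf{0}$ and outside which $v_l$
vanishes. Then $\complement\KS_l\subset[v_l\neq\Id]$, and thus
$\bigcup_{l\in\NN}\KS_l$ has a null complement.
\end{proof}

\end{document}
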